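\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The elliptic well-poised Bailey tree]
{The branches of the elliptic well-poised Bailey tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the transformations of generic elliptic well-poised Bailey
pairs whose kernel has a closed form, allowing changes of base and bibasic
pairs. In particular, there is no cubic or higher change of base, and pairs of
orders $i$ and $j$ are nontrivially related if and only if $i+j\leq 4$.
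This answers a question of Warnaar. We also give two new branches explicitly.
\end{abstract}

\maketitle

\section{Introduction}
The well-poised (WP) Bailey tree goes back to Andrews \cite{A01}, who gave two
rules for turning one WP Bailey pair into another. Spiridonov \cite{S02} lifted
the first rule to elliptic hypergeometric series. Warnaar \cite{W03} found two
elliptic rules that change the base, two further quadratic rules, and two rules
that relate ordinary pairs to bibasic pairs of orders $2$ and $3$. He asked for
transformations between bibasic pairs of arbitrary orders $i$ and $j$.
Later work has added basic branches \cite{LM09,MZ10} and extensions to root
systems \cite{BS18}. Liu and Ma \cite{LM09} and Mc~Laughlin and Zimmer
\cite{MZ10} write the kernel of a general chain as a single sum, so that finding
branches amounts to deciding when this sum has a closed form. These papers all
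construct branches. We know of none that limits which branches can exist.

Here we decide the question at the elliptic level. Apart from near-identities and
one quadratic family, the kernel has a closed form only when, up to contiguity,
it is an elliptic Jackson sum. The resulting list contains two branches that we
have not found in the literature. One is an elliptic form of Andrews' second
rule, and the other acts on pairs of order $2$. The proof is a count of zeros and
poles. Difference Galois theory gives related results for generic elliptic
hypergeometric equations \cite{RS09}, but our parameters are far from generic in
that sense, and we do not use it.

Section~\ref{secres} states the classification and constructs the branches.
Section~\ref{seczero} locates the zeros and poles of a kernel,
Section~\ref{seccount} counts them, and Section~\ref{secapl} gives applications.

\section{The elliptic WP Bailey lemma}\label{secres}
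Let $0<|p|<1$, $\theta(z;p)=\prod_{l\geq0}(1-zp^l)(1-p^{l+1}/z)$ and
$(a;q,p)_n=\prod_{l=0}^{n-1}\theta(aq^l;p)$. For $n<0$, $\prod_{l=0}^{n-1}$ means
$1/\prod_{l=n}^{-1}$. Several arguments indicate a product. The series
\[
{_{r+1}V_r}(a_1;a_6,\dots,a_{r+1};q,p)=\sum_{l\geq0}
\frac{\theta(a_1q^{2l};p)}{\theta(a_1;p)}
\frac{(a_1,a_6,\dots,a_{r+1};q,p)_l\,q^l}{(q,a_1q/a_6,\dots,a_1q/a_{r+1};q,p)_l}
\]
is balanced if $r$ is odd and $a_6\cdots a_{r+1}q=(a_1q)^{(r-5)/2}$. Frenkel and
Turaev's elliptic Jackson sum \cite[Theorem 5.5.2]{FT97} is
\begin{equation}\label{FT}
{_{10}V_9}(a;b,c,d,e,q^{-n};q,p)=
\frac{(aq,aq/bc,aq/bd,aq/cd;q,p)_n}{(aq/b,aq/c,aq/d,aq/bcd;q,p)_n}
\end{equation}
for $bcde=a^2q^{n+1}$.

We assume that $q$ and $p$ are multiplicatively independent, and write $x\sim y$
if $x/y\in q^\Z p^\Z$. Fix $\log q$ and let $\Lambda=\{z:q^z\in p^\Z\}$.
\emph{Elliptic} means periodic under $K\Lambda$ for some integer $K\geq1$.
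A \emph{theta quotient} is a nonzero meromorphic function of one or two variables
which these periods multiply by exponentials of affine functions.

Following \cite[Section 5]{W03}, $(\alpha,\beta)$ is an elliptic WP Bailey pair of
\emph{order} $i$ if $\beta_n=\sum_{r=0}^nM^{(i)}_{n,r}\alpha_r$, where
\[
M^{(i)}_{n,r}(a,k;q,p)=\frac{(k/a;q,p)_{n-ir}\,(k;q,p)_{n+ir}}
{(q^i;q^i,p)_{n-r}\,(aq^i;q^i,p)_{n+r}}.
\]
Ordinary pairs have order $1$. By \cite[Lemma 3.2]{W02} the inverse matrix is
\begin{multline*}
\tilde M^{(i)}_{r,s}=(-1)^{r-s}q^{i\binom{r-s}2}\,
\frac{\theta(aq^{2ir},kq^{(1+i)s},kq^{(1-i)s}/a;p)}{\theta(a,k,k/a;p)}\\
\times\frac{(a;q^i,p)_{r+s}}{(q^i;q^i,p)_{r-s}\,(kq/a;q,p)_{s-ir}\,(kq;q,p)_{s+ir}}.
\end{multline*}

To allow for a change of base, choose for $l=1,2$ positive integers $d_l,e_l,f_l$
and a nome $p_l$ with $p_l^{f_l}=p^{e_l}$. Put
\[
M'=M^{(i)}(a^{e_1},k;q^{e_1/(id_1)},p_1),\qquad
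M=M^{(j)}(a^{e_2},m;q^{e_2/(jd_2)},p_2).
\]
The lattices $\Lambda_l=\{z:q^{e_lz}\in p_l^\Z\}$ contain $\Lambda$. After
renaming $a,q,p$ we may assume that $\Lambda_1\cap\Lambda_2=\Lambda$. The
\emph{degrees} of the two bases are $I=d_1e_1f_1$ and $J=d_2e_2f_2$.
Thus $I=J=1$ means no change of base.

A \emph{transformation} sends a pair $(\alpha,\beta)$ for $M$ to the pair
$(\alpha',\beta')$ for $M'$ with $\alpha'_{d_1r}=L_r\alpha_{d_2r}$ and
$\alpha'_n=0$ for $d_1\nmid n$. All elliptic rules in \cite{S02,W03} have this
shape. We divide the indices of $M'$ by $d_1$ and those of $M$ by $d_2$. Then
$\beta'_n=\sum_sN_{n,s}\beta_s$, with \emph{kernel}
\begin{equation}\label{N}
N_{n,s}=\sum_{r\in\Z,\ s\leq r\leq n}T_{n,s,r},\qquad
T_{n,s,r}=M'_{n,r}L_r\tilde M_{r,s}.
\end{equation}
We make two standing assumptions.
\begin{itemize}
\item \emph{The pairs are generic.} The $T_{n,s,r}$ are finite and nonzero, and no
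positive power of $k^{2i}/a^{e_1(i+1)}$ or of $m^{2j}/a^{e_2(j+1)}$ is $\sim1$.
\item \emph{The sum \eqref{N} is elliptic hypergeometric.} That is,
$T_{n,s,r+1}/T_{n,s,r}$ is an elliptic function of $r$.
\end{itemize}
The first holds if $a,k$ and also $a,m$ are independent indeterminates. Some such
condition is needed, since $M^{(1)}(a,a;q,p)$ is diagonal.

\begin{definition}
$N$ has a \emph{closed form} if there is an integer $d\geq1$ such that, on each
residue class $C$ of $(n,s)$ modulo $d$ and for $n-s$ large,
\begin{equation}\label{closed}
N_{n,s}=\Theta_C(n,s)H_{\lfloor n/d\rfloor,\lfloor s/d\rfloor},\qquad
H_{n,s}=\prod_{l=1}^{l_0}\ \prod_{x=0}^{A_ln+B_ls-1}\vartheta_l(x),
\end{equation}
wherever $\Theta_C$ is defined. Here $A_l,B_l\in\Z$, the $\vartheta_l$ are theta
quotients whose values in $H$ are finite and nonzero, and $\Theta_C$ is a theta
quotient or zero.
\end{definition}
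This is modelled on the Ore--Sato form of a hypergeometric term \cite{AP02}. It
allows any quotient of elliptic shifted factorials in commensurable bases and
nomes, parity conditions, and a further factor of fixed degree that need not
factorize.

Suppose that \eqref{N} is a multiple of a balanced $V$ series in base $(q,p)$.
Then $M'$ and $\tilde M$ supply $I(i+1)+J(j+1)$ of its parameters, counting $a_1$.
The others come from factors $(x;q,p)_r/(aq/x;q,p)_r$ in $L_r$. Two such factors
with $xx'\sim a$ combine to a theta quotient. We delete such pairs, call the
remaining $x$ \emph{essential}, and let $\ell$ be their number.

\begin{theorem}\label{main}
If $N$ has a closed form, then \eqref{N} is a multiple of a balanced $V$ series,
and one of the following holds.
\begin{enumerate}
\item[(a)] $I(i+1)+J(j+1)+\ell=6$.
\item[(b)] $I=J=i=j=1$, $km\sim a^2$ and $\ell=4$. The essential parameters are
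pairwise inequivalent, and satisfy $x_l^2\sim m$ and $x_1x_2x_3x_4\sim m^2$.
\item[(c)] $I=J=1$, $i=j$, $\ell=0$ and $m/k\in q^{\Z/i}p^\Z$.
\end{enumerate}
Conversely, a closed form of type (a) exists for all orders and bases with
$I(i+1)+J(j+1)\leq6$, and types (b) and (c) occur.
\end{theorem}

The next result is of type (b). As $p\to0$ it becomes Andrews' second rule
\cite[Theorem 4]{A01}. The device of passing to the nome $p^2$ to reach such a
limit is from \cite{W05}.

\begin{theorem}\label{new1}
Let $m=a^2q/k$ and let $(\alpha,\beta)$ be a pair for $M^{(1)}(a,m;q,p)$. Then a
pair for $M^{(1)}(a,k;q,p)$ is given by
\begin{align*}
\alpha'_n&=\frac{(m;q,p^2)_{2n}}{(k;q,p^2)_{2n}}\Bigl(\frac km\Bigr)^n\alpha_n,\\
\beta'_n&=\sum_{s=0}^n\frac{\theta(mpq^{2s};p^2)}{\theta(mp;p^2)}
\frac{(k/m;q,p^2)_{n-s}}{(q;q,p^2)_{n-s}}
\frac{(kp;q,p^2)_{n+s}}{(mpq;q,p^2)_{n+s}}\Bigl(\frac km\Bigr)^s\beta_s.
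\end{align*}
\end{theorem}

The following rule is of type (a), with $i=j=2$.

\begin{theorem}\label{new2}
Let $(\alpha,\beta)$ be a pair for $M^{(2)}(a,-k;q,p)$. Then $(\alpha,\beta')$ is a
pair for $M^{(2)}(a,k;q,p)$, where
\begin{multline*}
\beta'_n=\frac{(k^2q/a;q^2,p)_n}{(aq/k;q,p)_n}\sum_{s=0}^n(-1)^s
\frac{\theta(-kq^{3s};p)}{\theta(-k;p)}\frac{(-aq/k;q,p)_s}{(k^2q/a;q^2,p)_s}\\
\times\frac{(-1,-q;q,p)_{n-s}}{(q^2;q^2,p)_{n-s}}
\frac{(k;q,p)_{n+2s}}{(-kq;q,p)_{2n+s}}\,\beta_s.
\end{multline*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{new1}]
With $L$ and $N$ read off from the statement, we need
$\sum_rN_{n,r}M_{r,s}=M'_{n,s}L_s$. By $\theta(x;p)=\theta(x,xp;p^2)$, the left
side is $N_{n,s}M_{s,s}$ times
\[
{_{10}V_9}(mpq^{2s};m/a,mp/a,mq^{2s},kpq^{n+s},q^{s-n};q,p^2).
\]
By \eqref{FT} this series equals
\[
\frac{(mpq^{2s+1},kq^{2s};q,p^2)_{n-s}\,(k/a;q,p)_{n-s}}
{(qp,k/m;q,p^2)_{n-s}\,(aq^{2s+1};q,p)_{n-s}}
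=\frac{M'_{n,s}L_s}{N_{n,s}M_{s,s}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{new2}]
Put $m=-k$, $h=n-s$ and $L_r=1$. Then $N_{n,s}$ is $M'_{n,s}/M_{s,s}$ times
\begin{multline*}
{_{10}V_9}(aq^{4s};kq^{n+2s},kq^{n+2s+1},aq^s/m,aq^{s+1}/m,q^{-2h};q^2,p)\\
=\frac{(aq^{4s+2},k^2q^{2s+1}/a;q^2,p)_h\,(-1,-q;q,p)_h}
{(aq^{1+2s-n}/k,mq^{3s+1};q,p)_{2h}}\,q^{-\binom h2}\Bigl(\frac{aq^s}m\Bigr)^h,
\end{multline*}
by \eqref{FT}. Reversing the products $(aq^{1+2s-n}/k;q,p)_{2h}$,
$(k/a;q,p)_{-n}$ and $(m/a;q,p)_{-s}$ gives the stated kernel.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{main}]
For (a), give $L$ exactly $\ell=6-I(i+1)-J(j+1)$ factors $(x;q,p)_r/(aq/x;q,p)_r$.
Choose one of the $x$, or $m$ if $\ell=0$, so that the balancing condition holds;
it does not involve $n$ or $s$. Choose the remaining theta quotient in $L$ so that
\eqref{N} is a multiple of a ${_{10}V_9}$, and apply \eqref{FT}. Theorem~\ref{new1}
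is of type (b), and the identity is of type (c).
\end{proof}

\section{Zeros and poles of the kernel}\label{seczero}
From now on $N$ has a closed form. Dividing $N_{n,s}$ by its first term gives an
elliptic function of $\log a$, and a closed form forces nearly all its zeros into
arithmetic progressions. We show that, apart from one known family, such
progressions occur only where all parameters of the sum cancel in pairs.

Let $\Gamma=\Lambda+\Z$, $W=\mathbb Q\Gamma$, $\delta_l=1/d_l$ and
\[
\Gamma_l=\Lambda_l+\delta_l\Z,\qquad \Gamma_1'=\Lambda_1+\delta_1\Z/i,\qquad
\Gamma_2'=\Lambda_2+\delta_2\Z/j.
\]
The groups $\Gamma_1,\Gamma_2,\Gamma_1',\Gamma_2'$ contain $\Gamma\cong\Z^3$ with
index $I,J,Ii,Jj$. The sign $\equiv$ means congruence modulo $\Gamma$ unless
another modulus is given. A finitely supported function $f$ on
$\mathbb C/K\Gamma$ has \emph{density} $\av f=K^{-3}\sum f$. We write
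$x_+=\max(x,0)$.

Put
\[
a=q^{2\eta},\quad k=q^{e_1(\eta+b)},\quad m=q^{e_2(\eta+c)},\quad
b=\frac{\eta+u}i,\quad c=\frac{\eta-v}j,
\]
and $z_r=\eta+r$, $b_n=b+n/i$, $c_s=c+s/j$. Genericity says that $u,v\notin W$.
We keep $u,v$ fixed, let $\eta$ move from its original value $\eta_*$, and allow
negative indices. The ratio $L_{r+1}/L_r$ is a theta quotient in $z_r$, and with
$L_0=1$ this defines $L_r(\eta)$. Adding an integer $\mu$ to $n,s,r$ has the same
effect on $T_{n,s,r}$ as adding $\mu$ to $\eta$, up to a factor independent of
$n,s,r$.

With the odd function $[z]=q^{-z/2}\theta(q^z;p)$ we have
$T_{n,s,r+1}/T_{n,s,r}=R(z_r)$, where
\begin{equation}\label{R}
R(z)=\rho(z)\frac{[2z+2]}{[2z]}\prod_{t\in\PP}\frac{[z+t]}{[z+1-t]}.
\end{equation}
Here $\PP$ is a list of representatives modulo $\Gamma$ of the four cosets
\[
-z_n+\Gamma_1,\qquad b_n+\Gamma_1',\qquad z_s+\Gamma_2,\qquad -c_s+\Gamma_2'.
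\]
Both $\rho$ and the sum of $\PP$ are independent of $\eta,n,s$. The substitution
$(\eta,n,s,r)\mapsto(-\eta,-s,-n,-r)$ exchanges the first two cosets with the last
two, and rows with columns. Every argument below therefore has a \emph{transpose},
in which $(i,I,u)$ and $(j,J,v)$ change places.

Call a function \emph{very-well-poised} if it has the form \eqref{R} with $\rho=1$
and any even number $K$ of parameters $t$ of sum $K/2-2$. This is the term ratio
of a balanced $V$ series. Such a function is $\Lambda$-periodic, and
\begin{equation}\label{sym}
R(z)R(-1-z)=1.
\end{equation}
Add generic constants to $\PP$ to obtain a very-well-poised $R_0$. Then
$R=\rho_0R_0$, with $\rho_0$ elliptic and independent of $\eta,n,s$. In particular
$R(z_r)$ is elliptic in $\eta$. To \emph{reduce} a multiset is to delete pairs with
$t+t'\equiv0$.

If $2\eta_0\equiv0$, each integer $r$ has a \emph{mirror} $\bar r\in\Z$, with
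$z_r+z_{\bar r}\in\Lambda$ at $\eta=\eta_0$. Call $\eta_0$ \emph{symmetric} if
$2\eta_0\equiv0$ and $T_{n,s,r}/T_{n,s,\bar r}\to-1$ as $\eta\to\eta_0$ whenever
$n,-s\gg r\gg0$. This limit does not depend on $n,s$. Finally, let
$\lambda(\eta_0)=\sum_{l\in\Z}\operatorname{ord}_{\eta_0+l}\rho$. Since $R$ is
elliptic, $\av\lambda=0$.

\begin{lemma}\label{LWP}
\textup{(a)} A very-well-poised function determines its reduced parameters modulo
$\Gamma$. They do not change on multiplying it by $G(z+1)/G(z)$ with $G$ even and
$\Lambda$-periodic.

\textup{(b)} If $\rho_0$ is $\Lambda$-periodic and satisfies \eqref{sym}, then $R$
is very-well-poised, with parameters $\PP$ and some constants. Let $\TT$ be the
reduced multiset of these constants, so that $\ell=|\TT|$. Then
$\lambda(\eta)=\sum_{t\in\TT}(\one(\eta\equiv-t)-\one(\eta\equiv t))$. A point with
$2\eta_0\equiv0$ is symmetric if and only if it is not congruent to an element
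of $\TT$.

\textup{(c)} The hypothesis of (b) holds if the symmetric points have density
greater than $4$.
\end{lemma}

\begin{proof}
The divisor determines the reduced parameters with $2t\not\equiv0$. For
$2\eta_0\equiv0$, consider the limit of $\prod_{l=\bar r}^{r-1}R(z_l)$ as
$\eta\to\eta_0$. By \eqref{sym} the factors cancel in pairs, except that a simple
zero paired with a simple pole gives $-1$. The factor $[2z+2]/[2z]$ supplies one
such pair if $r-\bar r$ is even. Otherwise there is a middle factor, which
quasi-periodicity evaluates to $-1$. Each parameter whose zero lies among the
$z_l+\Lambda$ changes the sign once more. So the limit records the parity of the
number of parameters $\equiv\eta_0$. An even $G$ only adds cancelling pairs. This
proves (a), and also the last claim of (b), since the elements of $\PP$ have no
zeros in this range when $n,-s\gg r$.

For (b), write $\rho_0(z)=G(z)/G(-1-z)$ with $G=1+\rho_0$, or
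$G(z)=\wp'(z+\frac12)$ if $\rho_0=-1$. Factorize $G$ as a multiple of
$\prod[z+x_l]/[z+y_l]$ with $\sum x_l=\sum y_l$. Then $\rho_0$ adds the parameters
$x_l$ and $1-y_l$.

For (c), let $\eta_0$ be symmetric, with $2\eta_0\in\omega+\Z$ and
$\omega\in\Lambda$. Comparing $r$ with $r+1$ gives
$\rho_0(z)\rho_0(\omega-1-z)=1$ at infinitely many points, hence identically. The
$\omega$ with this property form a coset of a subgroup of $\Lambda$. The points
with $2\eta_0\equiv0$ have density $8$, so this coset is more than half of
$\Lambda$, and hence all of it.
\end{proof}

Now fix $\eta_0$, and let $\OO$ be the ring of holomorphic germs in $\eta$ at
$\eta_0$. Pole orders are taken at $\eta_0$ and may be negative. Define
\[
\varepsilon_l=\one(2\eta_0\in\Gamma_l),\qquad
\chi^\pm=\one(b\pm\eta_0\in\Gamma_1'),\qquad
\psi^\pm=\one(c\pm\eta_0\in\Gamma_2').
\]
Their densities are $8I$, $8J$, $I(i\pm1)^3/i^2$ and $J(j\pm1)^3/j^2$. Since
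$u,v\notin W$, the supports of $\chi^+$ and $\chi^-$ lie in distinct nonzero cosets
of $W$. The same holds for $\psi^\pm$.

Each factorial in $T_{n,s,r}$ has at most one factor vanishing at $\eta_0$. Hence
the pole order of $T_{n,s,r}$ is
\begin{multline}\label{pi}
\pi(n,s,r)=\varepsilon_1\one(n+r>0)+\chi^+\one(n+ir<0)+\chi^-\one(n<ir)
+\lambda\one(r<0)\\
+\varepsilon_2\one(r+s<0)+\psi^+\one(s+jr>0)+\psi^-\one(s>jr)
\end{multline}
when $r$, $s$ and the linear forms that occur are large in modulus. Here and below
we subtract from all pole orders of $T$ and $N$ a constant depending only on
$\eta_0$. At the two ends of the diagonal, \eqref{pi} takes the values
\[
\pi_+=\varepsilon_1+\chi^-+\psi^+,\qquad \pi_-=\varepsilon_2+\chi^++\psi^-+\lambda.
\]
Put $D=\pi_--\pi_+$. This is the total order of $R(z)$ on $\eta_0+\Z$ when
$\eta=\eta_0$.

We label the directions in the half-plane $n>s$ by $\sigma=s/(n-s)$. Columns run
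in the direction $\sigma=0$ and rows in the direction $\sigma=-1$. Let
$\nu_0(\sigma)=\pi_-$ for $\sigma<-\frac12$, and $\nu_0(\sigma)=\pi_+$ otherwise.
We assume that some $\Theta_C$ is nonzero; the remaining case is treated at the
start of Section~\ref{seccount}.

\begin{lemma}\label{Lnu}
For each $\eta_0$ there is a step function $\nu(\sigma)$ with the following
property. For rational $\sigma$, take a half-line in the direction $\sigma$ outside
a certain strip about the ray $\sigma$. Then all but finitely many nonzero entries
$N_{n,s}$ on it have pole order $\nu(\sigma\pm)$, according to its side. Moreover
$\nu=\nu_0$ for large $|\sigma|$, and
\begin{equation}\label{total}
\Bigl\langle\int(\nu-\nu_0)\,d\sigma\Bigr\rangle=I(1-i^{-2})+J(1-j^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
A theta quotient $\vartheta$ that equals $1$ on an infinite progression of step $d$
has no zeros or poles. Indeed,
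$\vartheta(\eta)\vartheta(\eta+2d)/\vartheta(\eta+d)^2$ is elliptic and hence $1$,
and $d$ is not a torsion point.

Dividing $N_{n,s}$ by any of its terms gives an elliptic function of $\eta$. So a
ratio of two nonzero entries is a theta quotient in $\eta$. At $\eta=\eta_*+\mu$,
for large $\mu\in d\Z$, it is given by \eqref{closed} with all indices raised by
$\mu$. By the first paragraph, the pole order of a nonzero $N_{n,s}$ is therefore,
up to a constant, that of
\[
\Theta_C(n+\mu,s+\mu)\prod_l\
\prod_{x=0}^{A_l\lfloor n/d\rfloor+B_l\lfloor s/d\rfloor-1}
\vartheta_l\bigl(x+(A_l+B_l)\mu/d\bigr)
\]
at $\mu=\eta_0-\eta_*$. The order of each inner product depends only on the sign of
$A_ln+B_ls$ once this is large. A rational line maps to an elliptic curve, which
meets the divisor of $\Theta_C$ in finitely many points unless it lies in that
divisor. The latter happens for only finitely many parallel lines. This defines
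$\nu$.

Let $\Phi=N_{s+h,s}/T_{s+h,s,\lceil s\rceil}$, in a class with $\Theta_C\neq0$ and
with $h$ large. This is a nonzero elliptic function of $\eta$, so it is a unit at
$\eta_0+\mu$ for large $|\mu|$. This gives $\nu=\nu_0$ for large $|\sigma|$. In
general its pole order at $\eta_0+\mu$, $\mu\in d\Z$, is
$\nu(\sigma)-\pi(\sigma+1,\sigma,\sigma)$ at $\sigma=\mu/h$. The total error in
this, over all $\eta_0$ and $\mu$, is bounded independently of $h$. Since $\Phi$
has as many zeros as poles, letting $h\to\infty$ gives
$\av{\int(\nu(\sigma)-\pi(\sigma+1,\sigma,\sigma))\,d\sigma}=0$. By \eqref{pi},
\[
\int\bigl(\pi(\sigma+1,\sigma,\sigma)-\nu_0\bigr)d\sigma
=\frac{\lambda+\varepsilon_2+\psi^--\psi^+}2
+\frac{i-1}{2(i+1)}\chi^+-\frac{i+1}{2(i-1)}\chi^-,
\]
where the last term is absent for $i=1$. Taking densities gives \eqref{total}.
\end{proof}

Let $\xi_1,\xi_2,\xi$ be even elliptic functions of order two for $\Lambda_1$,
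$\Lambda_2$ and $\Lambda_1+\Lambda_2$, with poles in general position. The explicit
formulas give
\begin{equation}\label{rec}
\frac{M'_{n+\delta_1,r}}{M'_{n,r}}\doteq
\frac{\xi_1(z_r)-\xi_1(b_n)}{\xi_1(z_r)-\xi_1(z_{n+\delta_1})},\qquad
\frac{\tilde M_{r,s-\delta_2}}{\tilde M_{r,s}}\doteq
\frac{\xi_2(z_r)-\xi_2(c_s)}{\xi_2(z_r)-\xi_2(z_{s-\delta_2})}.
\end{equation}
Here $\doteq$ hides a factor that is independent of $r$ and is a unit of $\OO$ for
large $|n|$ or $|s|$. So the rows $n+x\delta_1$ of $M'$, $0\leq x\leq K$, are a
common factor times units times
\begin{equation}\label{basis}
\prod_{l=0}^{x-1}\bigl(\xi_1-\xi_1(b_{n+l\delta_1})\bigr)
\prod_{l=x+1}^{K}\bigl(\xi_1-\xi_1(z_{n+l\delta_1})\bigr).
\end{equation}
For $|n|\gg K$, no root of the first kind equals one of the second kind at
$\eta_0$. Evaluating successively at the roots of the first kind then shows that
\eqref{basis} is an $\OO$-basis of the polynomials in $\xi_1$ of degree at most
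$K$. The same holds for the columns of $\tilde M$.

\begin{lemma}\label{Lshape}
Away from $\sigma=-1$, $0$ and $j/(i-j)$, the function $\nu$ can increase only at
$-j/(j+1)$ and decrease only at $-1/(i+1)$. If $\eta_0\in W$, it is constant on
$(-1,0)$.
\end{lemma}

\begin{proof}
Write $\xi=U_1(\xi_1)/V_1(\xi_1)=U_2(\xi_2)/V_2(\xi_2)$ in lowest terms, of degrees
$K_1$ and $K_2$. Expand $U_1,V_1$ in the basis \eqref{basis} and $U_2,V_2$ in its
transpose. Multiply $U_1V_2-V_1U_2=0$ by $L_r$ and the common factors, and sum over
$r$. For large $|n|$ and $|s|$ this gives an $\OO$-linear relation among the entries
of $N$ in a rectangle $[n,n']\times[s',s]$, where $n'=n+K_1\delta_1$ and
$s'=s-K_2\delta_2$. The first and last coefficients of an expansion are found by
evaluation at $b_n$ and $z_{n'}$, or at $c_s$ and $z_{s'}$. So, up to units, the
corners have the coefficients
\[
\begin{array}{ll}
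(n,s):\ \xi(b_n)-\xi(c_s), & (n',s):\ \xi(z_{n'})-\xi(c_s),\\[2pt]
(n,s'):\ \xi(b_n)-\xi(z_{s'}),\qquad & (n',s'):\ \xi(z_{n'})-\xi(z_{s'}).
\end{array}
\]

Take a ray $\sigma\neq-1,0$ and one of its sides. Exactly one corner lies furthest
towards that side. Suppose its coefficient is a unit far out in a wide strip about
the ray. Induction across the strip then shows that $\nu$ on that side is at most
$\nu$ on the other side.

For $-1<\sigma<0$, the furthest corners are $(n',s)$ on the side $\sigma+$ and
$(n,s')$ on the side $\sigma-$. The first coefficient can fail only along
$jn+s=0$, and only if $\eta_0+c\in W$. The second can fail only along $n+is=0$, and
only if $\eta_0+b\in W$. For the other rays the corners are $(n',s')$, which does
not fail, and $(n,s)$, which can fail only along $jn=is$.
\end{proof}

\begin{lemma}\label{Ltrunc}
We have $\max(\nu(0-),\pi_+)\geq\pi_--\chi^+$. If $\varepsilon_2=1$ and $\eta_0$ is
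not symmetric, then $\nu(0-)\geq\varepsilon_1+\varepsilon_2+\lambda_+$.
\end{lemma}

\begin{proof}
Let $\mu=\max(\nu(0-),\pi_+)$ and take $n_1\gg n_0\gg-s\gg0$. For $n\geq n_1$, the
entry $N_{n,s}$ and all its terms with $r\geq n_0$ have pole order at most $\mu$.
Hence so does $\sum_{r<n_0}T_{n,s,r}$. By the basis property of \eqref{basis}, so
does
\[
\sum_{r<n_0}T_{n_1,s,r}\,U(\xi_1(z_r))\,P(\xi_1(z_r))
\]
for every polynomial $P$ over $\OO$ of degree at most $n_0-s$. Here $U$ is a fixed
rational function whose values in this sum are units.

Choose $P$ monic, with roots at all the nodes $\xi_1(z_r)$ but one. Its value at
the remaining node has a simple zero if another node collides with it at $\eta_0$,
and is a unit otherwise. A collision requires $2\eta_0\in\Lambda_1+\Z$, and so
$\varepsilon_1=1$. The term $r=\lceil s\rceil$ has pole order
$\pi_--\chi^++\varepsilon_1$, which proves the first claim.

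Let $\varepsilon_2=1$. For $0\ll r\ll-s$, the terms $r$ and $-r$ have pole orders
$\varepsilon_1+\varepsilon_2$ and $\varepsilon_1+\varepsilon_2+\lambda$. If
$2\eta_0\not\equiv0$ there is no collision, because
$(\Lambda_1+\Z)\cap\Gamma_2=\Gamma$. If $2\eta_0\equiv0$, omit both $r$ and
$\bar r$ from the roots of $P$. Then $UP$ takes the same nonzero value at these two
nodes at $\eta_0$. As $\eta_0$ is not symmetric, we can choose $r$ so that the two
leading poles do not cancel. In both cases
$\mu\geq\varepsilon_1+\varepsilon_2+\lambda_+>\pi_+$.
\end{proof}

Say that the pairs are \emph{contiguous} if $I=J=1$, $i=j$ and
$b-c\in\Gamma_1'$. This is the condition on $m/k$ in (c) of Theorem~\ref{main}.
When $I=J=1$, let $\PP'$ be $\PP$ without the cancelling pair $z_s,-z_n$.

\begin{lemma}\label{Lzero}
Suppose that $\nu(0+)$ or $\nu(0-)$ is at most $\pi_+-\kappa$, where $\kappa\geq1$.

\textup{(a)} Then $I=1$, $R$ is very-well-poised, and $\PP\cup\TT$ reduces to the
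empty set at $\eta_0$. In particular $D=0$.

\textup{(b)} If $J=1$ and the pairs are not contiguous, then $\kappa$ is at most
the number of elements $t$ of $\PP'\cup\TT$, other than $b$ itself, with
$t+b\equiv0$ at $\eta_0$.

\textup{(c)} In the case $0+$ we have $i>j$, $\kappa=1$ and
$b-c\in\Gamma_1'+\Gamma_2'$. In the case $0-$, if $\gamma\in\Gamma_2\setminus\Gamma$,
then $\kappa=1$ and $\eta_0+b+\gamma\in\Gamma_1'$.
\end{lemma}

\begin{proof}
Take $|s|$ large, with the sign in question. Then $N_{n,s}$ has pole order at most
$\pi_+-\kappa$ for $n\geq n_0$. Put $y_r=L_r\tilde M_{r,s}$ for $r\in\Z$ and
$y_r=0$ otherwise. Inverting $M'$ gives
\[
y_r=\sum_{n=s}^r\tilde M'_{r,n}N_{n,s}.
\]
Enlarge $n_0$ so that all $\tilde M'_{r,n}$ with $r\geq n\geq n_0$ have the same
order. For large integers $r$ we have $y_r=\tilde M'_{r,r}T_{r,s,r}$, and
$T_{r,s,r}$ has pole order $\pi_+$. So the terms with $n\geq n_0$ vanish to order
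$\kappa$ relative to $y_r$.

By \eqref{rec}, applied to $\tilde M'$, the other terms add up to
$\tilde M'_{r,0}F_s(z_r)$. Here $F_s$ is a rational function of $\xi_1$ with at most
simple poles, at the $\xi_1(z_l)$ with $s\leq l<0$ and the $\xi_1(b_l)$ with
$0<l<n_0$. After scaling both sides by a power of $\eta-\eta_0$,
\begin{equation}\label{F}
y_r/\tilde M'_{r,0}\equiv F_s(z_r)\pmod{(\eta-\eta_0)^\kappa}
\end{equation}
for all large $r$, and $F_s(z)$ is finite and not identically zero at $\eta_0$.
Non-integral $r$ would give $F_s$ infinitely many zeros, so $d_1=1$.

A congruence between elliptic functions that holds at all large $z_r$ holds
identically in $z$. So for $s<s'$, both large and of the given sign, \eqref{rec}
and \eqref{F} give
\begin{equation}\label{FF}
\frac{F_s(z)}{F_{s'}(z)}\equiv\text{unit}\cdot\prod_{s<l\leq s'}
\frac{\xi_2(z)-\xi_2(c_l)}{\xi_2(z)-\xi_2(z_{l-\delta_2})}
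\pmod{(\eta-\eta_0)^\kappa}.
\end{equation}
Take $s'=s+\delta_2$. The left side is $\Lambda_1$-periodic, and the poles on the
right are $\pm z_s+\Lambda_2$, where $z_s$ is not a torsion point. Hence
$\Lambda_1\subseteq\Lambda_2$, and $I=1$.

The term ratio $R'$ of $M'_{n,r}\tilde M'_{r,0}$ is very-well-poised, and its
parameters cancel in pairs identically in $\eta$. By \eqref{F},
\begin{equation}\label{RR}
R(z)\equiv R'(z)F_s(z+1)/F_s(z)\pmod{(\eta-\eta_0)^\kappa}.
\end{equation}
Setting $\eta=\eta_0$ and using Lemma~\ref{LWP} proves (a).

For (b), write $\dot t=dt/d\eta$, which is $1/i$, $-1/j$ or $0$ on $\PP'\cup\TT$.
Consider the multisets
\[
\mathcal A=\{\dot t:t\equiv b\},\qquad \mathcal B=\{-\dot t:t\equiv-b\}
\]
at $\eta_0$. By (a) they have the same size $\mu$. For $1\leq x<\kappa$, apply
$\partial_\eta^x\log$ to \eqref{RR}, and add the coefficients of the poles of order
$x$ along the orbit $-b+\Z$. The contributions of $R'$ and of $F_s(z+1)/F_s(z)$
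vanish. What remains says that $\mathcal A$ and $\mathcal B$ have the same $x$th
power sum.

Now $1/i\in\mathcal A$, but $1/i\notin\mathcal B$ since the pairs are not
contiguous. So the two multisets differ, and $\kappa\leq\mu$. If $2b\equiv0$, then
$\mathcal B=-\mathcal A$ and $\mu$ is even by (a). The two products then agree as
well, so $\kappa\leq\mu-1$. This proves (b).

For (c), first take the case $0-$. Fix $s'$ and let $s\to-\infty$. The right side
of \eqref{FF} has a simple pole at $z_l+\gamma$ for an integer $l$ near $s$. No
$c_{l'}$ cancels it: for $j\geq2$ these do not reach so far, and for $j=1$ we have
$v\notin W$. Also $F_{s'}$ is a unit there. So this is a pole of $F_s$, and the only
candidates are the points $-b_{l'}+\Lambda$. Hence $\eta_0+b+\gamma\in\Gamma_1'$.
The two poles move with $\eta$ at the different speeds $1$ and $-1/i$, so
\eqref{FF} fails modulo $(\eta-\eta_0)^2$. Thus $\kappa=1$.

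In the case $0+$, Lemma~\ref{Lshape} gives $i>j$. Fix $s$ and let $s'\to\infty$. By
\eqref{FF}, $F_{s'}$ has poles at the $c_l$ with $l$ large, except where some
$z_{l'}$ cancels them. This cannot happen for two consecutive $l$. Such a pole must
be congruent to some $b_{l'}$, so $b-c\in\Gamma_1'+\Gamma_2'$. The speeds $1/j$ and
$1/i$ differ, so again $\kappa=1$.
\end{proof}

Call $\eta_0$ \emph{exceptional} if the hypothesis of Lemma~\ref{Lzero} or of its
transpose holds. The transposed hypothesis is $\nu(-1\pm)\leq\pi_--\kappa$. It
gives $J=1$ in place of $I=1$. When $I=J=1$ it also gives (b) as stated, since that
part uses only a congruence of the form \eqref{RR}.

\section{Proof of the classification}\label{seccount}
First suppose that all $\Theta_C$ vanish. Then $N$ is a band matrix for all $\eta$.
The proof of Lemma~\ref{Lzero}(a) and its transpose apply at every $\eta_0$, so
$I=J=1$. At a generic $\eta_0$, the parameter $b$ can cancel only against
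$-c+\Gamma_2'$, and only if the pairs are contiguous. Then $\TT$ is empty, and we are
in case (c).

Now suppose that some $\Theta_C$ is nonzero. By transposition we may assume that
$J\geq I$, and that $i\geq j$ if $I=J=1$. Where $\varepsilon_1=\varepsilon_2=0$, put
\[
w=\frac{|D|}2-\frac{\min(D_+,\chi^+)}{i+1}-\frac{\min((-D)_+,\psi^+)}{j+1}\geq0.
\]
Elsewhere put $w=0$ at symmetric points, and $w=(\varepsilon_1+\varepsilon_2)/2$
otherwise. Let
\[
Z=\av w-I(1-i^{-2})-J(1-j^{-2}).
\]

\begin{lemma}\label{Lineq}
If there is no exceptional point, then $Z\leq0$. If $J>1=I$, then
\begin{equation}\label{EJ}
Z\leq\frac{(i+1)^2}{i^2}+\frac{J(i-j)_+^2}{i^2j}.
\end{equation}
If $I=J=1$, the pairs are not contiguous and $R$ is very-well-poised, then
\begin{equation}\label{E1}
Z\leq\frac{8(i-1)}{i^3}+\frac{(i-j)^3}{i^3j^2}+\frac\ell{i^3}+\frac{(i-j)^2}{i^2j}.
\end{equation}
\end{lemma}

\begin{proof}
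By \eqref{total}, $Z=\av{w-\int(\nu-\nu_0)\,d\sigma}$. We first show that
$\int(\nu-\nu_0)\geq w$ at a point that is not exceptional. Outside $(-1,0)$ we have
$\nu\geq\nu_0$ by Lemma~\ref{Lshape}.

If $\varepsilon_1+\varepsilon_2>0$, then $\nu$ is constant on $(-1,0)$. At a
symmetric point $D=0$ and $\nu\geq\nu_0$. At any other such point, use the second
claim of Lemma~\ref{Ltrunc} or its transpose, together with
$\pi_++\pi_-=\varepsilon_1+\varepsilon_2+\lambda$.

If $\varepsilon_1=\varepsilon_2=0$, we may assume $D\geq0$. Then $\nu\geq\pi_-$ on
$(-1,-\frac1{i+1})$ by Lemma~\ref{Lshape}. On $(-\frac1{i+1},0)$ we have
$\nu\geq\pi_++(D-\chi^+)_+$ by Lemma~\ref{Ltrunc}. Integrating gives $w$.

At an exceptional point $D=0$, and we bound the shortfall. Under our normalization
there is none on $\sigma<-1$. On $\sigma>0$ it is at most $j/(i-j)$, by
Lemmas~\ref{Lshape} and~\ref{Lzero}(c). It occurs only if $i>j$, and only on a set
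of density at most $(1/j-1/i)^3\,iJj$. This gives the last terms of \eqref{EJ} and
\eqref{E1}.

On $(-1,0)$ we have $\nu\geq\min(\nu(-1+),\nu(0-))$, so the shortfall is at most the
depth $\kappa$. If $J>1$, then $\nu(-1+)\geq\pi_-$, and the shortfall is confined to
$(-\frac1{i+1},0)$. By Lemma~\ref{Lzero}(c) it has depth $1$ and occurs on a set of
density at most $(i+1)^3/i^2$. This gives \eqref{EJ}.

If $J=1$, use Lemma~\ref{Lzero}(b). The congruence $t+b\equiv0$ has total density
$(i-1)(2/i)^3$ for the other $t\in b+\Gamma_1'$. It has total density
$j(1/j-1/i)^3$ for $t\in-c+\Gamma_2'$, and density $1/i^3$ for each $t\in\TT$. This
gives \eqref{E1}.
\end{proof}

Let $\Omega$ be the part of $\av w$ that comes from points outside $W$. Let
$\Omega_0$ be the same quantity computed with $\lambda=0$.

\begin{lemma}\label{Linc}
Let $R$ be very-well-poised, $I=1$ and $J\leq2$. Then $\Omega\geq\Omega_0$. If
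moreover $J=1$ and $i\geq2$, then $\av w\geq\Omega_0+\ell/4$.
\end{lemma}

\begin{proof}
Outside $W$, $w$ is a convex function of $\lambda$. From its definition, moving
$\lambda$ from $0$ to $1$ raises $w$ by at least $\frac12-\chi^--\frac j{j+1}\psi^+$.
Moving $\lambda$ from $0$ to $-1$ raises it by at least
$\frac12-\psi^--\frac i{i+1}\chi^+$.

An element $t\notin W$ of $\TT$ makes the first move on $-t+\Gamma$ and the second
on $t+\Gamma$. On a coset of $\Gamma$, the mean of $\chi^\pm$ is at most $1/i^2$
and that of $\psi^\pm$ is at most $\min(1,J/j^2)$. Since $u\notin W$, we cannot have
both $\chi^-$ present at $-t$ and $\chi^+$ present at $t$. The same holds for
$\psi^+$ and $\psi^-$. Also $\chi^-=0$ if $i=1$, and $\psi^-=0$ if $j=1$.

So the $\psi$ terms cost at most $\frac12$. The $\chi$ terms cost at most $\frac12$,
and at most $\frac14$ if $i\geq2$. Finally, if $J=1$, each element of $\TT$ in $W$
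contributes $1$ to $\av w$, by Lemma~\ref{LWP}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $J>1$]
The points of $W$ contribute at least $4(I+J-2)$ to $\av w$. Hence
$Z\geq3(I+J)-8>0$, and there is an exceptional point. By Lemma~\ref{Lzero}(a),
$I=1$ and $R$ is very-well-poised. Now \eqref{EJ} gives
\begin{equation}\label{J}
3J-6+\frac J{j^2}+\Omega\leq\frac2i+\frac{J(i-j)_+^2}{i^2j}.
\end{equation}
For $i=1$ this gives $3J-6\leq2$, and for $i\geq2$ it gives $3J-6\leq1+J/4$. So
$J=2$.

Suppose that $i,j\geq2$. The right side of \eqref{J} is at most
$2/i+(1-2/i)^2\leq1$. The supports of $\chi^+$ and $\psi^+$ are cosets of
$\frac i{i+1}\Gamma_1'$ and $\frac j{j+1}\Gamma_2'$. These groups differ. Otherwise
$[\Lambda_2:\Lambda]\leq2$ would be a square, which forces $\Lambda_2=\Lambda$,
$i=j$ and then $d_2=1$. Therefore
\[
\Omega_0\geq\tfrac16\av{|\chi^+-\psi^+|}\geq\tfrac1{12}\av{\psi^+}\geq\tfrac98,
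\]
which contradicts \eqref{J}.

Suppose that $i=1$ and $j\geq2$. The support of $\chi^+$ consists of eight cosets of
$\Gamma$, so $\av{\chi^+\psi^+}\leq16/j^2$. Hence
\[
\frac2{j^2}+\Omega_0\geq\frac2{j^2}+\Bigl(\frac12-\frac1{j+1}\Bigr)
\frac{2(j+1)^3-16}{j^2}>2,
\]
again a contradiction.

So $j=1$. Then \eqref{J} gives $1\leq1/i+(1-1/i)^2$, so $i=1$, and \eqref{EJ} is an
equality. Write $\Gamma_2/\Gamma=\{0,\gamma\}$. Equality means that all eight
solutions of $\eta_0+b+\gamma\equiv0$ are exceptional. At each of them, $\TT$ is the
reduction of $\{c,c+\gamma\}$, by Lemma~\ref{Lzero}(a). But $c$ takes eight
different values modulo $\Gamma$. So $\TT$ is empty, and we are in case (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $I=J=1$]
If there is an exceptional point, $R$ is very-well-poised by Lemma~\ref{Lzero}(a).
If there is none, then $\av w<2$, so the symmetric points have density greater than
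$6$, and Lemma~\ref{LWP} gives the same conclusion. In particular $\ell+i+j$ is
even.

\emph{Contiguous pairs.} Here $\PP$ reduces to the empty set for every $\eta$, and
$D=\lambda$. Suppose $\ell>0$. Then $\ell\geq2$ and there is no exceptional point.
For $t\in\TT$, the function $\chi^+=\psi^+$ is present on at most one of the cosets
$\pm t+\Gamma$. So $t$ contributes at least $1-1/(i^2(i+1))$ to $\av w$, and
\[
Z\geq\frac2{i^2}-\frac2{i^2(i+1)}>0.
\]
This contradicts Lemma~\ref{Lineq}. Hence $\ell=0$, which is case (c). From now on
the pairs are not contiguous.

\emph{The case $i=j=1$.} Here $\PP'=\{b,-c\}$, so an exceptional point gives
$\ell=2$, which is case (a). If there is none, then $w=0$ everywhere. This says that
no $t\in\TT$ has $2t\equiv0$, and that $-\chi^+\leq\lambda\leq\psi^+$. So the
elements of $\TT$ are distinct, and each satisfies $2t\equiv-u\equiv-v$. The
balancing condition is $u+v+\sum t\equiv0$, and $u+v\not\equiv0$, so $\ell>0$.
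Doubling it gives $(4-\ell)u\equiv0$, so $\ell=4$. With $x=q^{\eta+t}$ this is
case (b).

\emph{The case $i\geq2$.} If the supports of the $\chi$'s and the $\psi$'s are
disjoint, their densities give
\[
\Omega_0-(1-i^{-2})-(1-j^{-2})=\frac{(i-1)^2}i+\frac{(j-1)^2}j.
\]
Overlaps reduce this by
\[
\Delta=\Bigl(1-\frac1{i+1}-\frac1{j+1}\Bigr)\av{\chi^+\psi^+}+\av{\chi^-\psi^-};
\]
the other two kinds of overlap change nothing.

If $i=j$, then $\Delta=0$, as the pairs are not contiguous. If $i>j$, at most one
of the two overlaps occurs, since both would force $u\in W$. Its density is
$g^3/\operatorname{lcm}(i,j)^2$ with $g=\gcd(i\pm1,j\pm1)\leq\min(i-j,j+1)$. So
$\Delta\leq(i-j)^2/i$ in general. For $j=1$ we have
$\Delta\leq8i^{-2}(\frac12-\frac1{i+1})\leq\frac13$. Lemmas~\ref{Lineq}
and~\ref{Linc} now give
\begin{multline}\label{final}
\frac{(i-1)^2}i+\frac{(j-1)^2}j-\Delta+\ell\Bigl(\frac14-\frac1{i^3}\Bigr)\\
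\leq\frac{8(i-1)}{i^3}+\frac{(i-j)^3}{i^3j^2}+\frac{(i-j)^2}{i^2j}.
\end{multline}
We go through the possibilities.
\begin{itemize}
\item For $i\geq3$ and $j\geq2$, the left side is at least
$\frac52-\frac3i\geq\frac32$. The right side is less than
$\frac{16}{27}+\frac34<\frac32$.
\item For $i\geq5$ and $j=1$, the left side exceeds $2.8$ and the right side is
less than $2.3$.
\item For $(i,j)=(4,1)$, the left side exceeds $1.9$ and the right side is less
than $1.4$.
\item For $(i,j)=(2,2)$, \eqref{final} reads $1+\ell/8\leq1$, so $\ell=0$.
\item For $(i,j)=(3,1)$, it gives $\ell(\frac14-\frac1{27})\leq\frac13$. Since
$\ell$ is even, $\ell=0$.
\end{itemize}
There remains $(i,j)=(2,1)$, where $Z\geq\frac16+\frac\ell4>0$. So there is an
exceptional point, and $\ell\in\{1,3\}$ because $|\PP'|=3$. If $\ell=3$, no two
elements of $\PP'$ cancel at any exceptional point. The first two terms of
\eqref{E1} can then be dropped, which gives $\frac{11}{12}\leq\frac38+\frac14$. This
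is false, so $\ell=1$. All surviving cases are of type (a).
\end{proof}

\section{Applications}\label{secapl}
The solutions of the equation in Theorem~\ref{main}(a) are listed below, together
with examples. Exchanging $(I,i)$ and $(J,j)$ in the middle three rows gives the
remaining ones.
\[
\begin{array}{cccl}
(I,i)&(J,j)&\ell&\\ \hline
(1,1)&(1,1)&2&\text{\cite[Theorem 4.3]{S02}}\\
(2,1)&(1,1)&0&\text{\cite[Theorems 3.2 and 3.3]{W03}}\\
(1,1)&(1,2)&1&\text{\cite[Theorem 5.3]{W03}}\\
(1,1)&(1,3)&0&\text{\cite[Theorem 5.4]{W03}}\\
(1,2)&(1,2)&0&\text{Theorem~\ref{new2}}
\end{array}
\]

In case (b), the ratios $x_l/x_1$ form a subgroup of order four in the group
generated by $-1$, $q^{1/2}$ and $p^{1/2}$ modulo $\sim$. There are seven such
subgroups. Theorem~5.1 of \cite{W03} realizes one. Theorem~5.2 of \cite{W03}
realizes four, through the choice of signs of the square roots. The last two come
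from Theorem~\ref{new1} and its image under $q\mapsto qp$, a substitution that
changes $M$ and $M'$ only by row and column factors.

Any multiplier $L$ defines a transformation, with kernel \eqref{N}. We therefore
read the problem at the end of \cite{W03} as asking for a kernel in closed form, as
in the examples given there. Under the standing assumptions of
Section~\ref{secres}, the answer is as follows.

\begin{corollary}
A closed-form transformation between pairs of orders $i$ and $j$, other than one of
type (c), exists if and only if $i+j\leq4$. Pairs of order at least $4$ cannot be
linked to pairs of any other order by a sequence of closed-form transformations,
even with changes of base.
\end{corollary}

\begin{corollary}
A closed-form change of base has $i=j=1$ and $\{I,J\}=\{1,2\}$.
\end{corollary}

In particular the cubic change of base for classical Bailey pairs \cite{BIS00} has
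no elliptic WP analogue of this kind.

The new branches also give series transformations. Let $m=a^2q/k$ and $bcd=k$. By
\eqref{FT}, a pair for $M^{(1)}(a,m;q,p)$ is
\begin{align*}
\alpha_n&=\frac{\theta(aq^{2n};p)}{\theta(a;p)}
\frac{(a,b,c,d;q,p)_n}{(q,aq/b,aq/c,aq/d;q,p)_n}\Bigl(\frac ma\Bigr)^n,\\
\beta_n&=\frac{(m,mb/a,mc/a,md/a;q,p)_n}{(q,aq/b,aq/c,aq/d;q,p)_n}.
\end{align*}
Inserting it in Theorem~\ref{new1} gives
\begin{multline*}
{_{14}V_{13}}(a;b,c,d,m^{1/2},-m^{1/2},(mq)^{1/2},-(mq)^{1/2},kq^n,q^{-n};q,p)\\
=\frac{(aq;q,p)_n\,(qp,k/m;q,p^2)_n}{(k/a;q,p)_n\,(k,mpq;q,p^2)_n}\\
\times{_{14}V_{13}}\Bigl(mp;m,\frac{mb}a,\frac{mbp}a,\frac{mc}a,\frac{mcp}a,
\frac{md}a,\frac{mdp}a,kpq^n,q^{-n};q,p^2\Bigr).
\end{multline*}
This is a companion of \cite[Theorem 5.1]{S02}. As $p\to0$ it becomes Bailey's
transformation of a ${_{12}W_{11}}$ into a nearly-poised ${_5\phi_4}$.

Theorem~\ref{main} has three limitations. It determines $L$ only up to a theta
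quotient, and does not list the theta quotients that may occur. It does not treat
special values of $k$ and $m$, or kernels that are sums of unrelated products. It
also needs $p\neq0$, because for basic series zeros and poles can escape to $a=0$
and $a=\infty$. We have not classified the basic tree.

\end{document}
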